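# Quality factor of a disordered Bragg microcavity: a sharp bound and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how thickness errors change the fundamental resonance of a planar Bragg microcavity with any number $m$ of mirror pairs and any index contrast. First, we prove that the quarter-wave design has the largest quality factor among all resonances of the same or lower order in stacks with the same number of layers, whatever their thicknesses. Second, for errors of size $\delta$ we obtain the quality factor $Q$ of every realization explicitly, with relative error $O(\delta^3+m\delta^4)$. This fixes the coefficients of the known scaling laws and continues them into a regime of exponential line broadening. For weak random interface shifts of strength $a$ and thick mirrors, $\ln(Q_0/Q)/(ma^2)$ tends to $A(1+B\xi^2)$, where $\xi$ is the normalized resonance shift and $A,B$ are explicit. Thus $\ln Q$ is not self-averaging. Third, at any disorder strength, the fluctuations of $\ln Q$ at given resonance energy tend to the minimum of two independent Gaussian variables.

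## 1. Introduction

Thickness errors shift the resonance of a Bragg microcavity and weaken its mirrors. Their statistics have long been studied for single reflectors [1] and for one-dimensional photonic crystals [2]. Tikhodeev *et al.* [3] treated a complete cavity with four pairs per mirror and randomly displaced interfaces. They found numerically that the inhomogeneous broadening is linear in the disorder strength $a$ and that the mean linewidth grows quadratically. They explained these exponents by the first-order resonant-state expansion (RSE) and inferred that the ideal cavity is optimal.

Perturbation theories for shifted boundaries are available in general geometries [4,5]. Recently, Kristensen *et al.* [6] used the linear theory to approximate the distribution of complex frequencies of a randomly deformed resonator. For a Bragg microcavity, however, $Q$ does not change at linear order, and no expansion of fixed order is uniform in the number of layers.

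Two lines of mathematical work are also relevant. The first optimizes resonances at fixed resonator length [7,8]. There the optimizers resemble Bragg structures, but exact quarter-wave stacks are exceptional [8]. The second concerns resonances created by truncating an infinite medium, either a crystal with a defect [9,10] or a random chain [11–13]. In particular, Klopp [11] related their widths to the Lyapunov exponent of the Anderson model.

Here we replace the scaling arguments of Ref. [3] by a global bound, an explicit formula that is uniform in the mirror thickness, and limit laws. Our tool is a complex Prüfer phase. A similar phase, and the point of zero flux used in Appendix A, appear in Ref. [8].

Section 2 defines the model and Sec. 3 introduces the phase representation. The results are stated in Sec. 4, compared with first-order theory in Sec. 5, and summarized in Sec. 6. The proofs are in Appendices A–C.

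## 2. Model

The stack lies in vacuum and consists of layers $l=-N,\dots,N$, with $N=2m$. Even layers, including the cavity layer $l=0$, have refractive index $n_1>1$. Odd layers have index $n_2<n_1$. We set $\rho=n_2/n_1$.

A resonant state is an outgoing solution of $\mathcal E''+k^2\varepsilon(z)\mathcal E=0$. Its energy is $E=\hbar ck=\Omega-i\Gamma$ with $\Omega,\Gamma>0$, and $Q=\Omega/2\Gamma$. The symbols $E_0,\Omega_0,\Gamma_0,Q_0$ refer to the fundamental mode of the ideal cavity.

A layer of thickness $d_l$ has phase thickness $\tau_l=n_ld_l\Omega_0/\hbar c$. The ideal values are $\bar\tau_0=M\pi$, with integer $M\ge1$, and $\bar\tau_l=\pi/2$ otherwise. We write
$$e_l=\tau_l-\bar\tau_l,\qquad \delta=\max_l|e_l|.$$
Formulas are given for the right mirror. Those for the left mirror follow by reversing the sign of the index.

Interface $j$ is the side of layer $j$ that faces the cavity. In the random model of Ref. [3] it is moved outward by $aL_1\beta_j$. Here $L_1$ is the ideal thickness of an $n_1$ mirror layer, $0<a\le1/2$, and the $\beta_j$ are independent and uniform on $(-1,1)$. The outer surfaces stay fixed. Thus
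$$e_0=\alpha(\beta_1+\beta_{-1}),\qquad e_j=\alpha c_j(\beta_{j+1}-\beta_j),\qquad \alpha=\pi a/2, \tag{1}$$
with $\beta_{N+1}=0$, $c_j=\rho$ for odd $j$, and $c_j=1$ for even $j\ge0$.

The reactive flux $\mathrm{Re}(\mathcal E^*\mathcal E'/k)$ changes sign at the nodes and antinodes of the standing wave. Inside the stack it does so an odd number of times, $2\nu-1$. We call $\nu$ the *order* of the resonance. The fundamental mode has order $2m+M$.

## 3. Phase representation of the resonant states

Put
$$\eta=\frac1{2Q},\qquad g=\frac{\pi\eta}{2},\qquad \kappa=\frac{E}{\Omega_0}=\frac{\Omega}{\Omega_0}(1-i\eta).$$
Moving inward from either surface, write $\mathcal E=\mathcal A\cos\vartheta$ and $\mathcal E'=-nk\mathcal A\sin\vartheta$ in each layer, with the derivative taken inward. The outgoing condition gives $\vartheta=iu_*$ at the surface, where $u_*=\operatorname{artanh}(1/n_1)$. Across layer $l$ the phase grows by $\kappa\tau_l$.

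At an interface $n\tan\vartheta$ is continuous. At the $p$-th interface from the surface, choose an integer $K$ of the same parity as $p$ such that $\theta=\vartheta-K\pi/2$ has $|\mathrm{Re}\,\theta|\le\pi/2$. The interface then maps $\theta$ to
$$f(\theta)=\arctan(\rho\tan\theta),\qquad f'(\theta)=\frac{2\rho}{1+\rho^2+(1-\rho^2)\cos2\theta}. \tag{2}$$
On the imaginary axis $f(iu)=ih(u)$, where $h(u)=\operatorname{artanh}(\rho\tanh u)$.

Let $\theta_j$ be the value of $\theta$ just outside interface $j$. Near the ideal structure the fundamental mode solves
$$\theta_N=iu_*+\kappa\tau_N-\tfrac\pi2,\qquad \theta_j=f(\theta_{j+1})+\kappa\tau_j-\tfrac\pi2,\qquad f(\theta_1)+f(\theta_{-1})+\kappa\tau_0=M\pi. \tag{3}$$
For the ideal cavity $\kappa_0=1-i\eta_0$ and $\theta_j=iu_j$, with
$$u_N=u_*-g_0,\qquad u_j=h(u_{j+1})-g_0,\qquad h(u_1)=Mg_0. \tag{4}$$
Since $u_1$ decreases with $g_0$, these equations determine $g_0=\pi/4Q_0$ uniquely. They also give $g_0<u_j\le u_*\rho^{N-j}$.

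The real-linear functional
$$\mathcal S(\theta)=\mathrm{Im}[(1+i\eta)\theta]=\mathrm{Im}\,\theta+\eta\,\mathrm{Re}\,\theta$$
vanishes on $\kappa\tau_l$. Hence $\mathcal S(\vartheta)$ is constant within each layer. With $\sigma=\mathcal S(\theta)$ we have $\theta=i\sigma+(1-i\eta)\mathrm{Re}\,\theta$, and integration along this line gives
$$\mathcal S(f(\theta))=h(\sigma)+(1+\eta^2)\int_0^{\mathrm{Re}\,\theta}\mathrm{Im}\,f'\big(i\sigma+(1-i\eta)t\big)\,dt. \tag{5}$$
By Eq. (2), $\mathrm{Im}f'(t+iy)$ has the sign of $\sin2t\,\sinh2y$. The effect of disorder on $Q$ is contained in the integral in Eq. (5).

## 4. Influence of disorder

### 4.1 Upper bound on the quality factor

**Theorem 1.** *Consider any stack of at most $4m+1$ alternating layers of arbitrary thicknesses, beginning and ending with index $n_1$. Every resonance of order $\nu\le2m+M$ satisfies $Q\le Q_0$. Equality holds only for the fundamental mode of a uniformly rescaled ideal cavity.*

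No smallness or symmetry of the errors is assumed. A restriction on the order is necessary, because the third harmonic of the ideal cavity has quality factor $3Q_0$.

### 4.2 Resonance of a single realization

From the solution of Eq. (4) define $w_0=1$ and
$$\rho_j=h'(u_j)=\frac{\rho}{1+(1-\rho^2)\sinh^2u_j},\qquad w_{\pm j}=\rho_1\cdots\rho_j,\qquad S=M+\sum_{j=1}^Nw_j,$$
$$\mu_j=\frac{(1+\eta_0^2)\,w_{j-1}|h''(u_j)|}{4g_0S},\qquad |h''(u_j)|=(1-\rho^2)\frac{\rho_j^2}{\rho}\sinh2u_j.$$
For given errors $e_l$ let
$$X=\frac1{\pi S}\sum_{l=-N}^Nw_le_l,\qquad x_j=\frac1{1+X}\sum_{l=j}^N\frac{w_l}{w_j}\Big(e_l-\frac{\pi X}2\Big),\qquad q_\pm=\sum_{j=1}^N\mu_jx_{\pm j}^2, \tag{6}$$
and $q=q_++q_-$. From here on, the constants in $O(\cdot)$ depend only on $n_1,n_2,M$, and **not on $m$**, unless stated otherwise.

**Theorem 2.** *There are $\delta_0,r>0$, independent of $m$, such that every structure with $\delta\le\delta_0$ has exactly one resonance with $|E-E_0|\le r\Omega_0$. It satisfies*
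$$\frac{\Omega}{\Omega_0}=\frac1{1+X}\Big(1-\frac{2q}{1+4Q_0^2}\Big)+O(\delta^3), \tag{7}$$
$$\frac{Q_0}{Q}=\frac{e^{2q_+}+e^{2q_-}}2\,\exp O(\delta^3+m\delta^4). \tag{8}$$

The theorem is deterministic, so it applies to any distribution of small errors and any correlations between them. Typically $q_\pm$ is of order $m\delta^2$. Equation (8) stays accurate when this is large, provided $m\delta^4\ll1$.

### 4.3 Inhomogeneous broadening and dependence on the disorder parameter

For the model (1), set $b_j=c_{j-1}w_{j-1}-c_jw_j$. Summation by parts gives
$$X=\frac{\alpha}{\pi S}\sum_{j=1}^Nb_j(\beta_j+\beta_{-j}),\qquad \sum_{l=j}^N\frac{w_l}{w_j}e_l=\alpha\Big(-c_j\beta_j+\sum_{i>j}\frac{b_i}{w_j}\beta_i\Big). \tag{9}$$
Let $G_j=\sum_{i>j}b_i^2$ and $t_j=\sum_{l\ge j}w_l/(2Sw_j)$. At fixed $m$ and to second order in $a$, the variance $\sigma_\Omega^2$ of the resonance energy and the mean of $q$ are
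$$\frac{\sigma_\Omega^2}{\Omega_0^2}=\langle X^2\rangle=\frac{a^2G_0}{6S^2},\qquad \langle q\rangle=\frac{\pi^2a^2}6\sum_{j=1}^N\mu_jY_j, \tag{10}$$
$$Y_j=c_j^2+\frac{G_j}{w_j^2}+2t_j\Big(c_jb_j-\frac{G_j}{w_j}\Big)+2t_j^2G_0.$$
To the same order,
$$\frac{\langle\Omega\rangle}{\Omega_0}=1+\langle X^2\rangle-\frac{2\langle q\rangle}{4Q_0^2+1},\qquad \frac{\langle\Gamma\rangle}{\Gamma_0}=1+\langle X^2\rangle+\frac{4Q_0^2-1}{4Q_0^2+1}\langle q\rangle. \tag{11}$$

The example of Ref. [3] has $n_1^2=10$, $n_2^2=4$, $m=4$, $M=2$ and $\Omega_0=1$ eV. Equation (4) gives $g_0=2.206\times10^{-3}$, that is, $Q_0=356$. The formulas above give $S=3.671$, $G_0=0.428$ and the following values.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $w_j$ | 0.632 | 0.400 | 0.253 | 0.160 | 0.101 | 0.063 | 0.039 | 0.023 |
| $\mu_j$ | 0.163 | 0.215 | 0.248 | 0.268 | 0.281 | 0.287 | 0.288 | 0.280 |
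| $Y_j$ | 0.877 | 1.413 | 0.744 | 1.468 | 0.654 | 1.422 | 0.452 | 1.016 |

Hence $\sigma_\Omega=72.8\,a$ meV, $\langle q\rangle=3.34\,a^2$ and $\langle\Gamma\rangle/\Gamma_0=1+3.35\,a^2$. At $a=0.1505$ this means $\sigma_\Omega=11$ meV and $\langle\Gamma\rangle=1.51$ meV, and $\sigma_\Omega=\Gamma_0$ occurs at $a=0.019$. The values reported in Ref. [3] are about 10 meV, 1.52 meV and 0.02.

For thick mirrors the whole distribution is explicit. Extend the $\beta_j$ to an infinite sequence and define
$$\xi=\sqrt{\tfrac32(1-\rho^4)}\sum_{i\ge0}\rho^{2i}(\beta_{2i+1}+\beta_{-2i-1}),$$
which has mean 0 and variance 1. Let $\lambda=(1+\rho)/2$ and
$$\sigma_\infty=\frac{a\Omega_0(1-\rho)}{M(1-\rho)+\rho}\sqrt{\frac{1-\rho^2}{6(1+\rho^2)}},\qquad A=\frac{\pi^2(1-\rho^2)}6,\qquad B=\frac{1-\rho^2}{2(1+\rho^2)[M(1-\rho)+\rho]^2}.$$

**Corollary.** *For all sufficiently small $a$ and all $m$,*
$$\frac{\Omega_0-\Omega}{\sigma_\infty}=\xi+O(a+\lambda^m),\qquad \frac{\ln(Q_0/Q)}{ma^2}=A(1+B\xi^2)+O(a+m^{-1/2}). \tag{12}$$
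*The first error bound holds for every realization and the second in root mean square. If $a\to0$ and $ma^2\to t\in(0,\infty)$, then*
$$\frac{\langle\Gamma\rangle}{\Gamma_0}\to\big\langle e^{At(1+B\xi^2)}\big\rangle,\qquad \frac{\langle Q\rangle}{Q_0}\to\big\langle e^{-At(1+B\xi^2)}\big\rangle. \tag{13}$$

The quadratic law is therefore the beginning of an exponential one. The standard deviation of $\ln Q$ grows like $m$, as fast as the mean of $\ln(Q_0/Q)$. For the materials and cavity of Ref. [3], $A=0.987$ and $B=0.115$.

The inhomogeneous line does not become Gaussian as layers are added. The variable $\xi$ obeys $\xi^2\le6(1+\rho^2)/(1-\rho^2)$. Its excess kurtosis is $-\frac35(1-\rho^4)/(1+\rho^4)$, which is $-0.43$ in the example.

### 4.4 Arbitrary disorder strength

Now fix any $a\in(0,1/2]$, so that disorder may fill the stop band. Consider the cavity with infinite disordered mirrors, together with its finite versions built from the same $\beta_j$, $|j|\le2m$.

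Let $\Pi_m(k)$ be the transfer matrix of $m$ random pairs at real $k>0$. Appendix C shows that $(\ln\|\Pi_m\|-m\gamma(k))/\sqrt m$ is asymptotically normal, with a Lyapunov exponent $\gamma(k)>0$ and a variance $s(k)^2>0$.

**Theorem 3.** *Almost surely, the infinite cavity has a complete set of bound modes. Each of them, with wave number $k$, generates resonances $k_m\to k$ of the finite cavities, whose quality factors satisfy*
$$m^{-1}\ln Q_m\to2\gamma(k).$$
*If a bound mode $k_*$ is selected by any measurable rule, then*
$$\frac{\ln Q_m-2m\gamma(k_*)}{2s(k_*)\sqrt m}\longrightarrow\min(Z_+,Z_-) \tag{14}$$
*in distribution, jointly with $k_*$. Here $Z_\pm$ are independent standard normal variables, independent of $k_*$.*

A natural rule selects, among the modes below $2\Omega_0$, the one with the largest share of its energy in the cavity layer. For small $a$ one can select the limit of the resonance of Theorem 2. Then Eq. (12) gives
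$$2\gamma(k_*)=-2\ln\rho-Aa^2(1+B\xi^2)+O(a^3)$$
in root mean square. So at fixed small disorder the limit of $m^{-1}\ln Q_m$ is a nonconstant random variable.

## 5. Discussion

The two terms of Eq. (12) have different origins. The constant $A$ is the sum of many local losses and averages out. The shift $\xi$ is set by the few layers next to the cavity. It moves the resonance away from the center of the stop band for all mirror layers at once, so the resulting loss $AB\xi^2$ does not average out. The minimum in Eq. (14) arises because light escapes mainly through the weaker mirror.

The first-order RSE used in Ref. [3] reads $E=E_0/(1+V/2)$, where $V=\int\Delta\varepsilon\,\mathcal E_0^2dz$ with the normalized ideal field. Its linear part is $V/2=X$, and interface $j$ contributes $\alpha b_j\beta_j/\pi S$ to it. Expanding $\mathcal E_0^2$ one order further multiplies this contribution by $1+i\alpha\kappa_0\beta_j\rho\tanh u_j$ for odd $j$, and by $1+i\alpha\kappa_0\beta_j\coth u_j$ for even $j$. In these two cases $b_j=(1-\rho^2)w_j\cosh^2u_j/\rho$ and $b_j=(1-\rho^2)w_j\sinh^2u_j$, respectively. At fixed $m$ the first-order RSE therefore gives
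$$\frac{Q_0}{Q}=1+\alpha^2\sum_{j=1}^N\mu_j\frac{\rho}{\rho_j}(\beta_j^2+\beta_{-j}^2)+O(a^3).$$

This quadratic form differs from the exact one, $q$, which explains the error of order $a^2$ observed in Ref. [3]. In the example its mean is $3.39\,a^2$, close to the exact $3.34\,a^2$. For thick mirrors, however, it gives $Ama^2$ and misses the $B$ term altogether.

Two statements of Ref. [3] also need refinement. The mean energy does shift at second order, by $5.3\,a^2$ meV in the example, according to Eq. (11). And the ideal cavity maximizes $Q$ but does not minimize $\Gamma$. Indeed $\Gamma/\Gamma_0=1-X+O(\delta^2)$ at fixed $m$, so a small displacement with $X>0$ narrows the line.

The constants $\delta_0$ and $r$ of Theorem 2 have not been evaluated. The agreement at $a=0.1505$ is thus a check of the formulas, not a consequence of the error bounds. At strong disorder, $\gamma$ and $s$ are not given in closed form.

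## 6. Conclusion

At given number of layers and mode order, the quarter-wave microcavity is the unique maximizer of $Q$ up to scale. Small thickness errors reduce $Q$ according to the explicit law (8), which remains valid when the reduction is exponentially large. For thick mirrors, $\ln Q$ is governed by the random resonance energy and does not self-average. At any disorder strength its remaining fluctuations obey the limit law (14).

## Appendix A: Proof of the upper bound

**A.1 Phases.** A layer carrying a pure traveling wave leaves $\mathcal E'/\mathcal E$ unchanged. It cannot be an outer layer, and deleting it changes neither $k$ nor $\nu$. We delete all such layers, so that $\vartheta$ is finite everywhere.

The flux $\mathrm{Im}(\mathcal E^*\mathcal E'/k)$ has derivative $-\mathrm{Im}\,k\,(|\mathcal E'/k|^2+\varepsilon|\mathcal E|^2)>0$ and opposite signs at the two surfaces. It therefore vanishes at a single point $z_*$. Follow $\vartheta$ from each surface to $z_*$. If $z_*$ is an interface, cross it from one side only. Along the way
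$$\mathcal E^*\mathcal E'/k=-\tfrac12n|\mathcal A|^2\,[\sin(2\,\mathrm{Re}\,\vartheta)+i\sinh(2\,\mathrm{Im}\,\vartheta)],$$
so $\mathrm{Im}\,\vartheta>0$ before $z_*$.

We say that $\vartheta$ is in strip $\ell$ if $\ell\pi/2\le\mathrm{Re}\,\vartheta\le(\ell+1)\pi/2$. The real part increases in each layer, and the interface map, extended by continuity, preserves each strip. We can therefore take $\ell$ to be the number of sign changes of the reactive flux passed so far.

At $z_*$ the two phases $\vartheta_\pm$ are real and have opposite tangents, so their sum is a multiple of $\pi$. If $z_*$ is not a sign change, then $\ell_++\ell_-=2\nu-1$. If it is, then $\ell_++\ell_-=2\nu-2$ and $\vartheta_\pm=(\ell_\pm+1)\pi/2$. In both cases
$$\vartheta_++\vartheta_-=\nu\pi. \tag{A1}$$

**A.2 One interface.** Let $D(u)=u-h(u)$ for $u\ge0$ and $D(u)=0$ for $u<0$. Its slope lies in $[0,1)$. For $\mathrm{Im}\,\theta\ge0$, $|\mathrm{Re}\,\theta|\le\pi/2$ and $\sigma=\mathcal S(\theta)$, we claim
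$$\mathcal S(f(\theta))\ge\sigma-D(\sigma). \tag{A2}$$
If $\sigma\ge0$, the path in Eq. (5) lies in the closed upper half-plane, so the integral is nonnegative. For $\sigma>0$ it vanishes only if $\mathrm{Re}\,\theta=0$. If $\sigma<0$, start the path at the real point $t_0=\sigma/\eta\in[\mathrm{Re}\,\theta,0)$. The same sign rule gives $\mathcal S(f(\theta))\ge\eta f(t_0)\ge\eta t_0=\sigma$.

**A.3 One side.** Define $V_0=u_*$ and $V_p=V_{p-1}-D(V_{p-1}-pg)$. This sequence is nonincreasing. It is also convex, since the argument of $D$ decreases with $p$.

Suppose the $p$-th interface from the surface lies in strip $\ell_p$. Let $K_p\in\{\ell_p,\ell_p+1\}$ have the parity of $p$, and let $s_p$ be the value of $\mathcal S(\vartheta)$ after this interface. Put $K_0=0$ and $s_0=u_*$. We prove by induction that
$$s_p\ge V_{\min(p,K_p)}. \tag{A3}$$
The difference $K_p-K_{p-1}$ is odd and at least $-1$, so there are two cases.

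*Case (a): $K_p\ge K_{p-1}+1$.* Let $p'=\min(p-1,K_{p-1})$, so that $p'+1\le\min(p,K_p)$. By Eq. (A2) and the monotonicity of $D$ and of $u-D(u)$,
$$s_p\ge s_{p-1}-D(s_{p-1}-K_pg)\ge V_{p'}-D\big(V_{p'}-(p'+1)g\big)=V_{p'+1}\ge V_{\min(p,K_p)}.$$

*Case (b): $K_p=K_{p-1}-1$.* Then $p\ge2$, and interfaces $p-1$ and $p$ both lie in strip $K_p$. In the layer between them, $\theta=\vartheta-K_p\pi/2$ has real part in $[0,\pi/2]$ and nonnegative imaginary part. So $\mathcal S(K_p\pi/2+f(\theta))$ is nondecreasing through this layer, its derivative being a positive multiple of $\mathrm{Im}f'(\theta)$. At the start of the layer it equals $s_{p-2}$, because $f$ undoes the preceding interface. At the end it equals $s_p$. Hence $s_p\ge s_{p-2}$. Also $K_{p-2}\le K_p+1$, and parity gives $K_{p-2}\le K_p$. Equation (A3) follows.

**A.4 Both sides.** Let $p_\pm$ be the numbers of interfaces crossed from the two surfaces, so $p_++p_-\le2N$. By Eqs. (A1) and (A3) and convexity,
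$$2(N+M)g\ge2\nu g=\mathcal S(\vartheta_+)+\mathcal S(\vartheta_-)\ge V_{p_+}+V_{p_-}\ge2V_N. \tag{A4}$$
The numbers $U_p=V_p-pg$ obey $U_p=(U_{p-1}-g)-D(U_{p-1}-g)$, so $U_N$ decreases with $g$. At $g=g_0$, Eq. (4) gives $U_N=Mg_0$. Equation (A4) says $Mg\ge U_N(g)$. Hence $g\ge g_0$, that is, $Q\le Q_0$.

If $g=g_0$, the decrements $V_{p-1}-V_p=D(u_{N+1-p})$ are positive for $p\le N$, and the next one is strictly smaller than the $N$-th. Equality in Eq. (A4) then forces $\nu=N+M$, $p_\pm=N$ and $s_N=V_N$ on both sides. In particular no layer was deleted.

Going backward, $s_p=V_p$ excludes case (b). In case (a) it requires $s_{p-1}=V_{p-1}$, $K_p=p$ and $\mathrm{Re}\,\theta=0$. Thus every mirror layer is a quarter wave thick at the energy $\Omega$. By Eq. (A1) the central layer is $M$ half waves thick. ∎

## Appendix B: Expansion uniform in the number of layers

**B.1 Existence.** Put $\zeta_j=\theta_j-iu_j$, $\Delta=\kappa-\kappa_0$ and $R_j=f(\theta_j)-f(iu_j)-\rho_j\zeta_j$. With $\zeta_{N+1}=R_{N+1}=0$, Eq. (3) becomes
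$$\zeta_j-\rho_{j+1}\zeta_{j+1}-\tfrac\pi2\Delta=\kappa e_j+R_{j+1},\qquad \rho_1(\zeta_1+\zeta_{-1})+M\pi\Delta=-\kappa e_0-R_1-R_{-1}. \tag{B1}$$
Summing with the weights $w_j$ gives
$$\pi S(\Delta+\kappa X)=-\sum_{j=1}^Nw_{j-1}(R_j+R_{-j}). \tag{B2}$$
Since $\rho_j\le\rho$ and $S\ge M$, the same summation shows that the linear map on the left of Eq. (B1) has an inverse bounded in the maximum norm, uniformly in $N$. Moreover $dR_j/d\zeta_j=O(|\zeta_j|)$ near zero.

The contraction principle now gives a unique small solution for all complex $e_l$ in a polydisc whose radius is independent of $N$. The solution is analytic and $O(\delta)$, so Cauchy's estimates bound its Taylor remainders uniformly.

Conversely, for any resonance with small $\Delta$ the contracting recursion makes all $\zeta_j$ small. The matching condition, which a priori holds modulo $\pi$, is then the one in Eq. (3). This proves uniqueness.

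**B.2 Second order.** Dividing all thicknesses by $1+X$ multiplies $\kappa$ by $1+X$. It leaves $Q$ and the $x_j$ unchanged, keeps the errors $O(\delta)$, and makes $X=0$. We therefore work on the subspace $X=0$, where the $x_j$ are linear forms.

Equations (B1) and (B2) give $\Delta=O(\delta^2)$ and $\zeta_j=\kappa_0x_j+O(\delta^2)$. Since $f''(iu_j)=i|h''(u_j)|$,
$$R_j=\tfrac i2|h''(u_j)|\kappa_0^2x_j^2+O(\delta^3),\qquad \Delta=-\frac{i\kappa_0^2\eta_0}{1+\eta_0^2}\,q+O(\delta^3). \tag{B3}$$
The real part of $\Delta$ gives Eq. (7). The argument of $\kappa$ gives
$$Q_0/Q=1+q+O_m(\delta^3), \tag{B4}$$
where the constant may depend on $m$.

Because $|h''(u_j)|=O(\rho^{N-j})$, we have $R_j=O(\delta^3+\delta^2\rho^{N-j})$ and $\Delta=O(\delta^3+\delta^2N\rho^N)$. Inserting these bounds in Eq. (B1) yields
$$\mathrm{Re}\,\theta_j=x_j+O(\delta^3+\delta^2\lambda^{N-j}). \tag{B5}$$
Let $\sigma_j=\mathcal S(\theta_j)$. Then $\sigma_j-u_j=\mathrm{Im}[(1+i\eta)\zeta_j]$. This has no linear term, since $(1+i\eta_0)\kappa_0$ is real and $\eta-\eta_0=O(\delta^2)$. Hence
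$$\sigma_j=u_j+\sigma_j^{(2)}+O(\delta^3), \tag{B6}$$
where $\sigma_j^{(2)}$ is a quadratic form in the $e_l$ of size $O(\delta^2)$.

**B.3 Product formula.** The function $\mathrm{Im}f'(t+iy)$ is odd in each variable and equals $-t\,h''(y)+O(|y||t|^3)$. Equation (5) therefore gives $\mathcal S(f(\theta_j))=H_j\sigma_j+O(g\delta^3)$, with
$$H_j=\frac{h(\sigma_j)}{\sigma_j}-(1+\eta^2)\frac{h''(\sigma_j)}{2\sigma_j}(\mathrm{Re}\,\theta_j)^2+O(\delta^4).$$
For small $\delta$, $H_j$ lies between a positive constant and $\lambda$. Apply $\mathcal S$ to Eq. (3) and iterate. With $W_l=H_1\cdots H_l$,
$$g\Big[2M+\sum_{l=1}^N(W_l+W_{-l})+O(\delta^3)\Big]=u_*(W_N+W_{-N}). \tag{B7}$$
Bars will denote the ideal values, so that $\bar H_j=h(u_j)/u_j$.

The functions $h(\sigma)/\sigma$ and $-h''(\sigma)/2\sigma$ are smooth and even. At zero they equal $\rho$ and $\rho(1-\rho^2)$. Their derivatives at $u_j$ are thus $O(\rho^{N-j})$, and also $\eta_0=O(\rho^N)$. Equations (B5) and (B6) then give
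$$\ln(H_j/\bar H_j)=P_j+O(\delta^4+\delta^3\lambda^{N-j}),$$
where $P_j$ is a quadratic form satisfying $P_j=(1-\rho^2)x_j^2+O(\delta^2\lambda^{N-j})$.

It follows that $W_l=\bar W_l(1+\sum_{j\le l}P_j)+O(l^2\lambda^l\delta^3)$. The bracket in Eq. (B7) is therefore its ideal value times $\exp[P_0+O(\delta^3)]$, where $P_0$ is a quadratic form of size $O(\delta^2)$. Consequently
$$\frac{Q_0}Q=\frac12\sum_\pm\exp\Big(\sum_{j=1}^NP_{\pm j}-P_0\Big)\,\exp O(\delta^3+N\delta^4). \tag{B8}$$

**B.4 The exponents.** Equation (4) implies $\bar W_ju_j=g_0(M+\sum_{1\le l<j}\bar W_l)$. Both $\bar H_l$ and $\rho_l$ equal $\rho[1+O(u_l^2)]$, so $\bar W_l=w_l[1+O(\rho^{2(N-l)})]$. Also $|h''(u_j)|=2(1-\rho^2)\rho_ju_j[1+O(u_j^2)]$. Together these give
$$\mu_j=\tfrac12(1-\rho^2)+O(\lambda^j+\lambda^{N-j}). \tag{B9}$$
So the exponents in Eq. (B8) are $2q_\pm+r_\pm$, where the $r_\pm$ are quadratic forms of size $O(\delta^2)$.

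Comparing Eq. (B8) with Eq. (B4) at fixed $m$ and $\delta\to0$ shows that $r_++r_-=0$. Hence
$$\ln(Q_0/Q)=q+\ln\cosh(q_+-q_-+r_+)+O(\delta^3+N\delta^4).$$
Since $|\tanh y|\le|y|$ and $q_\pm=O(N\delta^2)$, removing $r_+$ costs only $O(N\delta^4)$. This proves Eq. (8). ∎

**B.5 Proof of the Corollary.** We have $w_l/w_j=\rho^{l-j}[1+O(\rho^{2(N-l)})]$. In the limit $N\to\infty$, $b_j=(1-\rho^2)\rho^{j-1}$ for odd $j$, $b_j=0$ for even $j$, and $S=M+\rho/(1-\rho)$. Equation (9) gives
$$X=X_\infty+O(a\lambda^N),\qquad X_\infty=\sigma_\infty\xi/\Omega_0.$$
As $q/Q_0^2=O(a^2)$, Eq. (7) yields the first relation in Eq. (12). Similarly,
$$(1+X)x_j=y_j-\frac{\pi X_\infty}{2(1-\rho)}+O(a\lambda^{N-j}),\qquad y_j=\sum_{l\ge j}\rho^{l-j}e_l,$$
where the $e_l$ in the last sum are those of the infinite mirror. By Eq. (9),
$$\langle y_j^2\rangle=\frac{\alpha^2}3\,\frac{2c_j^2}{1+\rho^2},$$
which adds up to $2\alpha^2/3$ over each pair of layers.

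The $y_j$ are centered moving averages of independent bounded variables with exponentially decaying coefficients. The covariances of the $y_j$, and those of the $y_j^2$, therefore decay exponentially. In root mean square, $\sum_jy_j=O(a\sqrt m)$ and $\sum_jy_j^2=2m\alpha^2/3+O(a^2\sqrt m)$. With Eq. (B9),
$$2q_\pm=m(1-\rho^2)\Big[\frac{2\alpha^2}3+\frac{\pi^2X_\infty^2}{2(1-\rho)^2}\Big]+O(a^2\sqrt m+ma^3).$$
The main term is $ma^2A(1+B\xi^2)$. By Eq. (8), $\ln(Q_0/Q)$ lies between $2q_+$ and $2q_-$ up to $O(a^3+ma^4)$. This proves Eq. (12). Equation (13) follows by bounded convergence, since $\ln(Q_0/Q)=O(ma^2)$ for every realization. ∎

## Appendix C: Thick mirrors at arbitrary disorder

In this appendix the constants may depend on $k$ and on the realization.

**C.1 Transfer matrices.** Cut each mirror at the ideal centers of its $n_1$ layers, and at depth $L_1/2$ inside the ideal cavity layer. Each cell contains two interfaces. The cell transfer matrices are independent, identically distributed, bounded elements of $SL(2,\mathbb R)$.

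We use three standard facts. Suppose the closed group generated by the support of such matrices is noncompact and preserves no finite set of lines. Then:

1. The Lyapunov exponent $\gamma$ is positive (Furstenberg [14]).
2. $(\ln\|\Pi_m\|-m\gamma)/\sqrt m$ tends to a centered normal law with positive variance (Le Page; see Ref. [15], Theorem 1.1).
3. Almost surely, one solution, unique up to a factor, decays at rate $\gamma$ per cell, and all others grow at rate $\gamma$ (Oseledets [16]).

Here the group is all of $SL(2,\mathbb R)$ for every $k>0$. To see this, differentiate a cell matrix $T$ with respect to the position $b$ of its first interface. The matrix $T^{-1}\partial_bT$ belongs to the Lie algebra of the group. It is nonzero and nilpotent, and its kernel consists of the initial data of the solutions that vanish at $b$. This kernel rotates with $b$, and two nilpotent matrices with different kernels generate $\mathfrak{sl}(2,\mathbb R)$.

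**C.2 Spectral averaging.** We follow Kotani's method [16]. Let $\beta'$ denote all shifts except $\beta_1,\beta_2$. We show that, for fixed $\beta'$, any Lebesgue-null set $\mathcal N\subset(0,\infty)$ carries no spectral measure for almost every $(\beta_1,\beta_2)$.

First enclose the system in a Dirichlet box, with modes normalized by $\int\varepsilon\psi_n^2=1$. Move one interface, at position $b$. Each eigenvalue is monotone in $b$, with
$$|dk_n/db|=\tfrac12k_n(n_1^2-n_2^2)\psi_n(b)^2.$$
The number of eigenvalues that cross a given $k$ is bounded independently of the box. Indeed, Dirichlet conditions at the ends of the range of $b$ change the counting function by at most two. The two outer pieces do not depend on $b$, and the middle piece has at most $kn_1L_1/\pi$ eigenvalues below $k$.

Let $\mathfrak m_z=\sum_n\psi_n(z)^2\delta_{k_n}$ be the local density of states. Changing variables from $b$ to $k_n$ gives
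$$\int\mathfrak m_b(I)\,db\le C|I|$$
for open sets $I$ in a fixed compact subset of $(0,\infty)$. The bound passes to the infinite system by convergence of the Green function and Fatou's lemma. Thus, for almost every $(\beta_1,\beta_2)$, the local density of states gives zero weight to $\mathcal N$ at both interfaces 1 and 2.

In the eigenfunction expansion, $\mathfrak m_z(dk)=\sum_i\psi_{k,i}(z)^2\varrho(dk)$, where $\varrho$ is a spectral measure and the $\psi_{k,i}$ are one or two nontrivial solutions. So for $\varrho$-almost every $k\in\mathcal N$, some solution vanishes at both interfaces. This requires $n_2kd_1\in\pi\mathbb Z$. For almost every $d_1$, none of these countably many $k$ lies in $\mathcal N$. Hence $\varrho(\mathcal N)=0$.

Now let $\mathcal N$ be the set of $k$ at which fact 3 fails in either mirror. It depends only on $\beta'$ and is almost surely null by Fubini's theorem. The Green function $\int\mathfrak m_z(dk)/(1+k^2)$ is bounded in $z$. So $\int\psi_{k,i}^2\,dz/(1+z^2)<\infty$ for $\varrho$-almost every $k$, and outside $\mathcal N$ such a solution must decay exponentially on both sides. Therefore the spectrum is pure point, and fact 3 holds at every eigenvalue.

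The same averaging applies to the sections of any null set of pairs $(k,\beta')$. For any selection rule, the law of $(k_*,\beta')$ consequently has a density $p(k,\beta')$ with respect to the product of Lebesgue measure and the law of $\beta'$.

**C.3 From a bound mode to a resonance.** Let $\psi$ be a real bound mode with wave number $k$ and $\int\varepsilon\psi^2=1$. Let $\chi$ be a real solution with $\psi\chi'-\psi'\chi=1$. Let $\pm\ell$ be the ends of the $m$-th cells, and let $\bar\gamma$ be $\gamma(k)$ divided by the period. Uniformly for $|z|\le\ell$,
$$|\psi|+|\psi'|=e^{-\bar\gamma|z|+o(\ell)},\qquad |\chi|+|\chi'|=e^{\bar\gamma|z|+o(\ell)}.$$

The finite cavity agrees with the infinite one on $[-\ell,\ell]$ and ends with a fixed $n_1$ layer of thickness $L_1/2$. At wave number $K$ the outgoing condition reads $\mathcal E'(\ell)=\Lambda(K)\mathcal E(\ell)$. Here $\Lambda$ is analytic near $k$, independent of $m$, and has $\mathrm{Im}\,\Lambda(k)>0$. The combination $\psi+\omega_+\chi$ meets this condition if
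$$\omega_+(K)=-\frac{\psi'-\Lambda\psi}{\chi'-\Lambda\chi}\bigg|_{z=\ell}.$$
Because $\Lambda$ is not real, $|\chi'-\Lambda\chi|$ is comparable to $|\chi|+|\chi'|$. So $\omega_+$ and $d\omega_+/dK$ are at most $e^{-2\bar\gamma\ell+o(\ell)}$ near $k$. The Wronskian gives
$$\mathrm{Im}\,\omega_+(k)=\frac{\mathrm{Im}\,\Lambda}{|\chi'-\Lambda\chi|^2_{z=\ell}}=e^{-2\bar\gamma\ell+o(\ell)}. \tag{C1}$$

Put $\Delta=K^2-k^2$ and assume $|\Delta|\le e^{-3\bar\gamma\ell/2}$. By variation of constants, the outgoing solution on $[0,\ell]$ is $\mathcal E=F_1\psi+F_2\chi$, where
$$F_1(z)=1-\Delta\int_z^\ell\varepsilon\chi\mathcal E\,dz',\qquad F_2(z)=\omega_++\Delta\int_z^\ell\varepsilon\psi\mathcal E\,dz'.$$
In the norm $\sup_ze^{\bar\gamma z}|\mathcal E(z)|$, the integral operator has norm at most $|\Delta|e^{o(\ell)}$, and $\psi+\omega_+\chi$ has norm at most $e^{o(\ell)}$. The Neumann series converges and gives
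$$\frac{F_2(0)}{F_1(0)}=\omega_+(k)+\Delta\int_0^\infty\varepsilon\psi^2dz+O(e^{-3\bar\gamma\ell+o(\ell)}).$$

On the left half, reflection gives the same expression for $-F_2(0)/F_1(0)$, with the analogous $\omega_-$ and the integral over $z<0$. Matching at $z=0$ yields
$$\Delta+\omega_+(k)+\omega_-(k)+O(e^{-3\bar\gamma\ell+o(\ell)})=0.$$
By Rouché's theorem this equation has exactly one root in the disc. By Eq. (C1), the remainder is negligible compared with $\mathrm{Im}\,\omega_\pm$. Since $1/Q=-\mathrm{Im}\,\Delta/(\mathrm{Re}\,K)^2$,
$$Q_m^{-1}=k^{-2}\,[\mathrm{Im}\,\omega_+(k)+\mathrm{Im}\,\omega_-(k)]\,[1+o(1)].$$
Finally, $|\chi|+|\chi'|$ at $\pm\ell$ is comparable to the norm of the transfer matrix $\Pi_m^\pm(k)$ of the corresponding mirror. Thus
$$\ln Q_m=2\min_\pm\ln\|\Pi_m^\pm(k)\|+O(1), \tag{C2}$$
which proves $m^{-1}\ln Q_m\to2\gamma(k)$.

For small $a$, the argument of B.1 also works with $N=\infty$ and $u_j=0$, and it gives a real solution. Its energy density falls by the factor $f'(\theta_j)\le\lambda$ at each interface, so it is a bound mode. By the uniqueness in Theorem 2, the resonances it generates are those of that theorem.

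**C.4 Fluctuations.** Define $Z_m^\pm=(\ln\|\Pi_m^\pm(k)\|-m\gamma(k))/(s(k)\sqrt m)$, omitting the first cell of each mirror. This is a function of $(k,\beta')$. For fixed $k$, the pair tends to two independent standard normal variables by fact 2.

Omitting any fixed number of further cells changes $Z_m^\pm$ by $O(m^{-1/2})$. So the limit is unchanged when the law of $\beta'$ is reweighted by a density that depends on finitely many shifts. The density $p(k,\beta')$ of C.2 is an $L^1$ limit of densities that depend on $k$ and finitely many shifts. (This is Rényi's mixing argument [17].)

Hence $(k_*,Z_m^+,Z_m^-)$, with $Z_m^\pm$ evaluated at $k_*$, converges in law to $(k_*,Z_+,Z_-)$ with independent components. Together with Eq. (C2) this proves Eq. (14). ∎
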